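\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exm}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title[Time-reversal]{Time-reversal of reflected Brownian motions in the orthant:
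a counterexample and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of \textsc{Shkolnikov \& Karatzas} \cite{SK} represents the
time-reversal of a stationary reflected Brownian motion (RBM) in the orthant by an
explicit change of measure applied to an auxiliary RBM. We show that this theorem is
false as stated: the representation holds if and only if the data are skew-symmetric.
We give a short proof of a corrected version. The change of measure is always valid on
the paths that avoid the intersections of two faces. The semimartingale decomposition of
the reversed process, stated in \cite{SK} under a smoothness hypothesis on the invariant
density, holds without that hypothesis for every stationary RBM with a nondegenerate
covariance matrix and a completely-$S$ reflection matrix. The proof is an integration by
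parts and uses no discrete approximation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a vector $\fb\in\rr^d$, a symmetric positive-definite matrix
$\fA=(\fa_{i,j})$, and a $d\times d$ matrix $\fR=(\fr_{i,j})$ with columns
$\overline{\fr}_1,\ldots,\overline{\fr}_d$. A reflected Brownian motion (RBM) with data
$(\fb,\fA,\fR)$ is a continuous adapted process with values in $\rr_+^d$ that satisfies
\begin{equation}\label{X}
X(t)=X(0)+\fb\,t+W(t)+\fR\,L(t),\qquad t\ge0 .
\end{equation}
In this equation $W(\cdot)$ is a Brownian motion of the underlying filtration with
covariance matrix $\fA$. Each $L_j(\cdot)$ is adapted, continuous and nondecreasing,
starts at zero, and grows only when $X_j(\cdot)=0$. We write $\rr^d_{++}$ for the open
orthant, $e_1,\ldots,e_d$ for the standard basis, a prime for transposition, and
\[
\cN:=\{x\in\rr_+^d:\ x_i=x_j=0\ \text{ for some } i\ne j\}
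\]
for the non-smooth part of the boundary.

We always take $\fR$ to be \emph{completely-$S$}: each of its principal submatrices maps
some nonnegative vector to a strictly positive one. In particular $\fr_{j,j}>0$. By
Theorem 1.3 of \textsc{Taylor \& Williams} \cite{TW}, the pair $(X,L)$ then exists and
is unique in distribution for every starting point $x$, and the laws $\pp^x$ of
$X(\cdot)$ form a \textsc{Feller} continuous strong \textsc{Markov} family. Its
semigroup is denoted by $(P_t)_{t\ge0}$. The basic examples form the
\textsc{Harrison-Reiman} class \cite{HR}, in which $\fR$ is the identity minus a
nonnegative matrix with zero diagonal and spectral radius below one.

\subsection{Time-Reversal}\label{sec1.1}

Reversing time in a diffusion produces a drift that involves the logarithmic gradient of
its density. See \textsc{Haussmann \& Pardoux} \cite{HP} and \textsc{Pardoux} \cite{Pa},
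and, for reflection at a smooth boundary, \textsc{Cattiaux} \cite{Ca} and \textsc{Petit}
\cite{Pe}. Oblique directions of reflection change as well. To describe how, put
\begin{equation}\label{Rstar}
\kappa_j:=\frac{2\,\fr_{j,j}}{\fa_{j,j}},\qquad
\fK:=\mathrm{diag}(\kappa_1,\ldots,\kappa_d),\qquad \fR^*:=\fA\,\fK-\fR .
\end{equation}
The matrix $\fR^*$ has the same diagonal as $\fR$. In coordinates that make $W(\cdot)$ a
standard Brownian motion, its column $\overline{\fr}^*_j$ is the mirror image of
$\overline{\fr}_j$ in the normal to the $j$-th face. The data are called
\emph{skew-symmetric} if all the numbers
\begin{equation}\label{skew}
\fs_{i,j}:=\frac{\fr_{i,j}}{\kappa_j}+\frac{\fr_{j,i}}{\kappa_i}-\fa_{i,j},
\qquad i\neq j,
\end{equation}
vanish. Replacing $\fR$ by $\fR^*$ changes the sign of each $\fs_{i,j}$. For
skew-symmetric data the invariant density is exponential \cite{HW2,Wi3}, and
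\textsc{Williams} \cite{Wi} identified the reversed process as an RBM with reflection
matrix $\fR^*$. Our setting is the following.

\begin{asmp}\label{A}
The RBM has an invariant probability measure $\nu$, and $X(0)$ has distribution $\nu$.
\end{asmp}

Let $p$ be the density of $\nu$. Fix $T\in(0,\infty)$, set
\[
Y(t):=X(T-t),\qquad \Lambda(t):=L(T)-L(T-t),\qquad 0\le t\le T,
\]
and let $\widehat\pp$ be the law of $Y(\cdot)$ on $\Omega:=C([0,T],\rr_+^d)$. When
$\fR^*$ is completely-$S$, let $\widetilde\pp$ be the measure on $\Omega$ under which
the coordinate process is the RBM
\begin{equation}\label{Xtilde}
\tilde X(t)=\tilde X(0)-\fb\,t+B(t)+\fR^*\tilde L(t)
\end{equation}
with data $(-\fb,\fA,\fR^*)$ and initial distribution $\nu$. Define
\begin{equation}\label{Q}
M(t):=\exp\Big(-\sum_{j=1}^d\kappa_j\,\fb_j\,\tilde L_j(t)\Big)\,
\frac{p(\tilde X(t))}{p(\tilde X(0))},\qquad \dd\qq:=M(T)\,\dd\widetilde\pp .
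\end{equation}

\textsc{Shkolnikov \& Karatzas} \cite{SK} consider a stationary RBM for which $\fA$ is
strictly diagonally dominant, $\fR$ is invertible, $\fR^{-1}\fb<0$, and all principal
submatrices of $\fR$ and $\fR^*$ have positive row sums. Up to two adjustments explained
in Remark \ref{conventions}, their Theorem 1 makes the following assertions.
\begin{enumerate}[(I)]
\item The measure $\qq$ has total mass one, and $\qq=\widehat\pp$.
\item If $p$ is of class $C^2$ and strictly positive on the closed orthant, then
\[
Z(t):=\exp\Big(\int_0^t\nabla\log p(\tilde X(s))'\,\dd B(s)
-\frac12\int_0^t\big((\nabla\log p)'\fA\,\nabla\log p\big)(\tilde X(s))\,\dd s\Big)
\]
is a $\widetilde\pp$-martingale, and there is a $\qq$-Brownian motion $\beta(\cdot)$
with covariance matrix $\fA$ such that
\[
\tilde X(t)=\tilde X(0)-\fb\,t+\int_0^t\fA\,\nabla\log p(\tilde X(s))\,\dd s
+\beta(t)+\fR^*\tilde L(t).
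\]
\end{enumerate}
\emph{Assertion} (I) \emph{is false under these hypotheses, so the theorem cannot be
proved in the generality in which it is stated.}

\begin{exm}\label{ex}
Let $d=2$, let $\fA$ be the identity matrix, and take
\[
\fb=\begin{pmatrix}-1\\-1\end{pmatrix},\qquad
\fR=\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix},\qquad\text{so that}\qquad
\fR^*=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}.
\]
Here $\fR^{-1}\fb=(-2,-2)'$, all hypotheses of \cite{SK} hold, and $\nu$ exists by (F3)
below. The process $X(\cdot)$ is reflected towards the origin, and visits it during
$[0,T]$ with positive probability. The process $\tilde X(\cdot)$ is reflected away from
the origin, and almost surely never visits it. These facts go back to
\textsc{Varadhan \& Williams} \cite{VW}, and are proved in Lemma \ref{edges}. A path
visits the origin exactly when its reversal does. Thus the set of such paths has positive
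$\widehat\pp$-measure, while it is null for $\widetilde\pp$ and therefore for $\qq$.
\end{exm}

\subsection{The Main Results}\label{sec1.2}

The first result gives the dynamics of the reversed process. It needs no hypothesis on
$\fR^*$ or on $p$, and no diagonal dominance.

\begin{thm}\label{dynamics}
Under Assumption \ref{A}, the density $p$ is smooth and strictly positive on
$\rr_+^d\setminus\cN$, and $\int_{\rr^d_{++}}|\nabla p|\,\dd x<\infty$. Moreover,
\begin{equation}\label{semimart}
Y(t)=Y(0)-\fb\,t+\int_0^t\fA\,\nabla\log p(Y(s))\,\dd s+\beta(t)+\fR^*\Lambda(t),
\qquad 0\le t\le T,
\end{equation}
where $\beta(\cdot)$ is a Brownian motion with covariance matrix $\fA$ in the completed
filtration of $Y(\cdot)$, and $\Lambda(\cdot)$ is adapted to that filtration.
\end{thm}

The second result corrects (I) and proves (II). Let $\tau$ be the first time at which a
path in $\Omega$ lies in $\cN$, with $\inf\emptyset=\infty$.

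\begin{thm}\label{change}
Let Assumption \ref{A} hold, and let $\fR^*$ be completely-$S$.
\begin{enumerate}[\rm(i)]
\item For every Borel set $\Gamma\subset\Omega$ we have
$\ \widehat\pp(\Gamma\cap\{\tau>T\})=\qq(\Gamma\cap\{\tau>T\})$.
\item If $p$ is of class $C^2$ and strictly positive on $\rr_+^d$, then all the
conclusions of {\rm(I)} and {\rm(II)} hold.
\end{enumerate}
\end{thm}

The third result says exactly when the restriction to $\{\tau>T\}$ can be dropped.

\begin{thm}\label{sharp}
Let Assumption \ref{A} hold, and let $\fR^*$ be completely-$S$. The following are
equivalent:
\begin{enumerate}[\rm(a)]
\item $\widehat\pp=\qq$;
\item $\widehat\pp$ and $\widetilde\pp$ have the same null sets;
\item the data are skew-symmetric;
\item $p$ extends to a strictly positive function of class $C^2$ on $\rr_+^d$.
\end{enumerate}
If $\fs_{i,j}<0$ for some $i\ne j$, then $\widehat\pp$ is not absolutely continuous with
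respect to $\widetilde\pp$.
\end{thm}

\begin{rem}\label{conventions}
The drift is printed in \cite{SK} with $\fA^{1/2}$ in place of $\fA$; the
\textsc{Girsanov} theorem applied to $Z(\cdot)$ gives $\fA$. Also, $\fR^*$ is described
there by mirror images in the inward normals. For diagonal $\fA$ this agrees with
\eqref{Rstar}. For other $\fA$ it has to be read as \eqref{Rstar}. Indeed,
\eqref{semimart} and (F2) below give
$\int_0^t\one_{\{Y_j=0\}}\,\dd Y=\overline{\fr}^*_j\,\Lambda_j(t)$, and an absolutely
continuous change of measure does not alter this integral. Neither point affects Example
\ref{ex}, where $\fA$ is the identity.
\end{rem}

\begin{rem}
In Example \ref{ex}, Theorem \ref{change}(i) gives
$\qq(\Omega)=\widehat\pp(\tau>T)<1$, so both halves of (I) fail. The example also locates
a gap in \cite{SK}. Step 1 in the proof of Theorem 4 there needs the two approximating
chains to have equal total jump rates at every site. At the origin, the semimartingale
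decompositions of the chains force these rates to be $n$ times the sums of the entries of
$\fR$ and of $\fR^*$, namely $n$ and $3n$.
\end{rem}

\begin{rem}
A precedent for stopping at $\tau$ is the work of \textsc{Dub\'edat} \cite{Du}, where the
reversals of certain RBMs started at the vertex of a planar wedge have the opposite
angles of reflection and are killed at the vertex. For the \textsc{Harrison-Reiman}
class, \textsc{Sarantsev} \cite{Sa} showed that $\cN$ is avoided if and only if all
$\fs_{i,j}\ge0$. In that case Theorem \ref{change}(i) reads
$\dd\widehat\pp=\one_{\{\tau>T\}}\,\dd\qq$. Equation \eqref{semimart} remains valid after
$\tau$, but we make no claim about uniqueness of its solutions beyond that time.
\end{rem}

\subsection{Preview}\label{sec1.3}

We obtain \eqref{semimart} from the integration by parts that is used for diffusions
without boundary in \cite{HP,Pa}. In the orthant it leaves a boundary term, and this term
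turns $\fR$ into $\fR^*$. The point that needs proof is the integrability of $\nabla p$.
It follows from two observations. First, $1/\mathrm{dist}(\cdot,\cN)$ is
$\nu$-integrable, by \textsc{It\^o}'s formula for the norm of a planar semimartingale
(section \ref{sec2}). Second, $|\nabla p|$ is bounded by local averages of
$p\,(1+1/\mathrm{dist}(\cdot,\cN))$, by a reflection across one face (section
\ref{sec3}). Section \ref{sec4} treats visits to $\cN$, and is needed only for Example
\ref{ex} and Theorem \ref{sharp}. The three theorems are proved in section \ref{sec5}.

No result of \cite{SK} is used. Besides \cite{TW} and textbook facts on stochastic
calculus \cite{RY} and elliptic equations \cite{GT}, we quote the following.
\begin{enumerate}
\item[(F1)] (\cite[Theorem 5.1]{Wi4}) There is a constant $C$, depending only on $\fR$,
such that
\[
\sup_{s\le t}|X(s)-X(0)|+|L(t)|\le C\,\sup_{s\le t}|\fb\,s+W(s)| .
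\]
\item[(F2)] (\cite[Theorem 1]{RW}) Almost surely,
$\int_0^\infty\one_{\{X_i(s)=0\}}\,\dd L_j(s)=0$ for $i\ne j$.
\item[(F3)] Suppose that $\fR$ is invertible and $\fR^{-1}\fb<0$. If $\fR$ is in the
\textsc{Harrison-Reiman} class, an invariant probability measure exists \cite{HW}. If the
data are skew-symmetric, the probability density proportional to
$\exp(x'\fK\,\fR^{-1}\fb)$ is invariant \cite{HW2,Wi3}.
\end{enumerate}
Fact (F3) enters only in Example \ref{ex} and in the implication (c)$\Rightarrow$(d).

\section{Occupation times}\label{sec2}

\begin{lemma}\label{occ}
Let $X(\cdot)$ be an RBM with an arbitrary initial distribution, and let $t>0$.
\begin{enumerate}[\rm(i)]
\item The time spent by $X(\cdot)$ in $\partial\rr_+^d$ is a.s.\ zero. If $X(0)$ has a
density, then $X(t)\in\rr^d_{++}$ a.s.
\item As $\eps\downarrow0$, we have
$\ \eps^{-1}\int_0^t\one_{\{X_j(s)<\eps\}}\,\dd s\to\kappa_j\,L_j(t)\ $ in
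$\mathbb{L}^1$.
\item For $i\ne j$ we have $\ \ev\int_0^t\big(X_i(s)\vee X_j(s)\big)^{-1}\dd s\le C$,
where $C<\infty$ depends only on $t$ and the data.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from the occupation times formula, since
$\langle X_j\rangle(t)=\fa_{j,j}\,t$. For the second we may assume $\fb=0$, by the
\textsc{Girsanov} theorem. Put
$\psi(t):=\int_{\rr^d_+}\pp^x(X(t)\in\partial\rr_+^d)\,\dd x$. The first claim gives
$\psi(t)=0$ for almost every $t$, and Brownian scaling gives $\psi(t)=t^{d/2}\psi(1)$.
Hence $\psi\equiv0$.

(ii) Let $f_\eps(y):=\int_0^y(1-z/\eps)_+\,\dd z$. By the \textsc{It\^o-Tanaka} formula,
\[
\frac{\fa_{j,j}}{2\eps}\int_0^t\one_{\{X_j(s)<\eps\}}\,\dd s
=\int_0^t\Big(1-\frac{X_j(s)}{\eps}\Big)_+\dd X_j(s)-f_\eps(X_j(t))+f_\eps(X_j(0)).
\]
The last two terms are bounded by $\eps$. Since $L(t)$ is integrable by (F1), dominated
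convergence and the \textsc{It\^o} isometry show that the integral on the right tends in
$\mathbb{L}^1$ to $\int_0^t\one_{\{X_j=0\}}\,\dd X_j$. By (i) and (F2) this limit equals
$\fr_{j,j}L_j(t)$.

(iii) Let $U(\cdot)$ be an invertible linear image of $(X_i,X_j)(\cdot)$ whose martingale
part is a standard planar Brownian motion. The function $F_\eps(u):=(|u|^2+\eps)^{1/2}$
on $\rr^2$ satisfies $|\nabla F_\eps|\le1$ and
$\Delta F_\eps=(|u|^2+2\eps)/F_\eps^3\ge1/F_\eps$. Thus \textsc{It\^o}'s formula gives
\[
\frac12\,\ev\int_0^t\frac{\dd s}{F_\eps(U(s))}
\le\ev\,|U(t)-U(0)|+C\,\big(t+\ev\,|L(t)|\big).
\]
By (F1) the right-hand side is bounded independently of the initial distribution. Now let
$\eps\downarrow0$.
\end{proof}

By (ii) and \eqref{X}, the increments of $L(\cdot)$ and $W(\cdot)$ over a time interval
are almost surely functions of the path of $X(\cdot)$ on that interval.

\section{The invariant density}\label{sec3}

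We begin with a single face. The next lemma adapts to distributions the classical device
of extending an oblique derivative by odd reflection. Let $\bb_\eta$ be the open ball of
radius $\eta$ about the origin of $\rr^d$, and let $\bb_\eta^+:=\bb_\eta\cap\{y_1>0\}$.

\begin{lemma}\label{face}
Let $b,r\in\rr^d$ satisfy $|b|\le b_0$ and $r_1=1$, and put $r^*:=2e_1-r$ and
$\eta:=1/(8|r^*|)$. Suppose that $q\in\mathbb{L}^1(\bb_1)$ vanishes outside $\bb_1^+$, and
that
\[
\tfrac12\,\Delta q-b\cdot\nabla q=r\cdot\nabla\mu
\]
in the sense of distributions on $\bb_1$, for a finite measure $\mu$ carried by
$\{y_1=0\}$. Then $q$ is smooth on $\bb^+_\eta$ up to $\{y_1=0\}$, where it satisfies
$r^*\cdot\nabla q=2b_1q$. Moreover, $|\nabla q|\le C\,\|q\|_{\mathbb{L}^1}$ on
$\bb_\eta^+$, with $C$ depending only on $d$, $r$ and $b_0$.
\end{lemma}

\begin{proof}
Put $v:=e^{-b\cdot y}q$, $m:=2e^{-b\cdot y}\mu$, $\lambda:=r\cdot b$, and
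\[
H:=\Delta-|b|^2,\qquad D:=\lambda+\sum_{k\ge2}r_k\,\partial_k .
\]
The equation becomes $Hv=(D+\partial_1)m$. The reflection $y_1\mapsto-y_1$ fixes $m$ and
commutes with $H$ and $D$. So the reflected function $\check v$ satisfies
$H\check v=(D-\partial_1)m$. Consequently the distribution
\[
w:=(\partial_1-D)\,v+(\partial_1+D)\,\check v
\]
solves $Hw=0$ in all of $\bb_1$. It is odd in $y_1$.

Solutions of this homogeneous equation are smooth, by \textsc{Weyl}'s lemma. By the mean
value property they equal their convolution with a small radial mollifier, up to a
constant factor in $(0,1]$. Moving the derivatives onto the mollifier, we bound $w$ and
$\nabla w$ on $\bb_{1/2}$ by $C\|q\|_{\mathbb{L}^1}$. Since $Hv=0$ in $\bb_1^+$, the same
bound holds for $v$ and $\nabla v$ on $\bb_{1/2}\cap\{y_1>\eta\}$.

In $\bb_1^+$ we have $\check v=0$, so that $r^*\cdot\nabla v-\lambda v=w$ there.
Integrating this equation along $r^*$ gives
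\[
v(y)=e^{-2\eta\lambda}\,v(y+2\eta\,r^*)
-\int_0^{2\eta}e^{-\lambda s}\,w(y+s\,r^*)\,\dd s,\qquad y\in\bb_\eta^+ .
\]
The right-hand side is smooth on the whole ball $\bb_\eta$, and it is bounded there,
together with its gradient, by $C\|q\|_{\mathbb{L}^1}$. Finally, the odd function $w$
vanishes on $\{y_1=0\}$. On that hyperplane, therefore,
$r^*\cdot\nabla q=(r^*\cdot b+\lambda)\,q=2b_1q$.
\end{proof}

Write
$\tilde{\mathcal A}:=\frac12\sum_{i,j}\fa_{i,j}\,\partial_i\partial_j-\fb\cdot\nabla$.
The boundary value problem in the next statement is the adjoint problem studied in
\cite{HW2}.

\begin{prop}\label{density}
Every invariant probability measure $\nu$ has a density $p$ that is smooth and strictly
positive on $\rr_+^d\setminus\cN$. On that set,
\begin{equation}\label{pde}
\tilde{\mathcal A}\,p=0,\qquad\text{and}\qquad
\overline{\fr}^*_j\cdot\nabla p=\kappa_j\,\fb_j\,p\quad\text{where } x_j=0 .
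\end{equation}
Furthermore, $\int_{\rr^d_{++}}|\nabla p|\,\dd x<\infty$.
\end{prop}

\begin{proof}
\textit{Step 1.} Start $X(\cdot)$ from $\nu$. The measure
$\nu_j:=\ev\int_0^1\one_{\{X(s)\in\,\cdot\,\}}\,\dd L_j(s)$ is finite by (F1), and is
carried by $\{x_j=0\}$. Apply \textsc{It\^o}'s formula on $[0,1]$ to a function in
$C_c^\infty(\rr^d)$ and take expectations. The result is the basic adjoint relationship of
\cite{HW}, which we write as an identity of distributions on $\rr^d$:
\begin{equation}\label{bar}
\tilde{\mathcal A}\,\nu=\sum_{j=1}^d\overline{\fr}_j\cdot\nabla\nu_j .
\end{equation}
By Lemma \ref{occ}(i), $\nu$ does not charge the boundary. By \textsc{Weyl}'s lemma it has
a smooth density $p$ on $\rr^d_{++}$, with $\tilde{\mathcal A}p=0$. We set $p=0$ outside
the orthant.

\smallskip\noindent
\textit{Step 2.} For $x\in\rr_+^d\setminus\cN$ let
$\ell(x):=1\wedge\min_{i\neq j}(x_i\vee x_j)$, and let $\mathcal C_x$ be the open cube in
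$\rr^d$ with center $x$ and side $\ell(x)$. We claim that
\begin{equation}\label{local}
|\nabla p(x)|\le C\,\ell(x)^{-d-1}\int_{\mathcal C_x}p(z)\,\dd z ,
\end{equation}
with $C$ depending only on the data. Let $x_j$ be the smallest coordinate of $x$. All the
others are at least $\ell(x)$, so only the $j$-th term of \eqref{bar} is present in
$\mathcal C_x$. Choose a matrix $\sigma$ with $\sigma\sigma'=\fA$ and
$\sigma'e_j=\sqrt{\fa_{j,j}}\,e_1$, and change variables by
\[
z=x-x_je_j+\eps\,\sigma y,\qquad \eps:=\ell(x)/(4\|\sigma\|).
\]
Then $q(y):=p(z)$ satisfies, as long as $z\in\mathcal C_x$, the equation of Lemma
\ref{face} with
\[
b=\eps\,\sigma^{-1}\fb,\qquad
r=\frac{\sqrt{\fa_{j,j}}}{\fr_{j,j}}\,\sigma^{-1}\overline{\fr}_j,\qquad
r^*=\frac{\sqrt{\fa_{j,j}}}{\fr_{j,j}}\,\sigma^{-1}\overline{\fr}^*_j .
\]
Fix a sufficiently small $\vartheta\in(0,1/4)$, depending only on the data. If
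$x_j\le\vartheta\,\ell(x)$, then $\bb_1$ is mapped into $\mathcal C_x$ and $x$ is the
image of a point of $\bb_\eta$. Lemma \ref{face} then gives \eqref{local} and smoothness
up to the face. As $b_1=\eps\,\fb_j/\sqrt{\fa_{j,j}}$, it also gives the boundary
condition in \eqref{pde}. If $x_j>\vartheta\,\ell(x)$, then \eqref{local} follows from the
interior gradient estimate for $\tilde{\mathcal A}p=0$ in the ball of radius
$\vartheta\,\ell(x)$ about $x$.

\smallskip\noindent
\textit{Step 3.} The function $\ell$ is $1$-\textsc{Lipschitz} for the maximum norm. Thus
$z\in\mathcal C_x\cap\rr^d_{++}$ implies $\ell(x)\ge\frac23\ell(z)$ and
$|x-z|_\infty\le\ell(z)$. Integrating \eqref{local} over $x$, and using stationarity and
Lemma \ref{occ}(iii), we obtain
\[
\int_{\rr^d_{++}}|\nabla p(x)|\,\dd x\le C\int_{\rr^d_{++}}\frac{p(z)}{\ell(z)}\,\dd z
=C\;\ev\int_0^1\frac{\dd s}{\ell(X(s))}<\infty .
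\]

It remains to check positivity. On $\rr^d_{++}$ it follows from the strong maximum
principle. Suppose that $p(x)=0$ at some $x\notin\cN$ with $x_j=0$. The tangential
derivatives vanish at this minimum, so \eqref{pde} gives $\fr_{j,j}\,\partial_jp(x)=0$.
This contradicts \textsc{Hopf}'s boundary point lemma \cite[Lemma 3.4]{GT}.
\end{proof}

\section{Visits to the edges}\label{sec4}

For $i\ne j$, let $E_{i,j}\subset\Omega$ be the set of paths that visit
\[
\{x:\ x_i=x_j=0,\quad x_k>0\ \text{ for all } k\ne i,j\}.
\]
The following lemma is a localized form of the criterion of \textsc{Varadhan \& Williams}
\cite{VW}, and the harmonic function in its proof is theirs. See also \cite{Sa}.

\begin{lemma}\label{edges}
Let $X(\cdot)$ be an RBM whose initial distribution is equivalent to \textsc{Lebesgue}
measure on $\rr^d_+$. Then $\pp(X\in E_{i,j})$ is zero if $\fs_{i,j}>0$, and is positive
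if $\fs_{i,j}<0$.
\end{lemma}

\begin{proof}
By the \textsc{Girsanov} theorem we may take $\fb=0$. Let $U(\cdot)$ be as in the proof of
Lemma \ref{occ}(iii). After an orthogonal transformation it lives in a wedge
$\{0\le\phi\le\xi\}$, in polar coordinates $(\rho,\phi)$, with $\xi\in(0,\pi)$ and with
$\{x_j=0\}$ corresponding to $\{\phi=0\}$. For $k=i,j$ let $n_k$ be the inward unit normal
to the side corresponding to $\{x_k=0\}$, and let $t_k$ be the unit vector along that side
pointing away from the vertex. Then $X_k=\sqrt{\fa_{k,k}}\;n_k\cdot U$, and
$\fa_{i,j}/\sqrt{\fa_{i,i}\fa_{j,j}}=n_i\cdot n_j=-\cos\xi$.

The direction of reflection of $U(\cdot)$ on side $k$ is a positive multiple of
$v_k:=n_k-(\tan\theta_k)\,t_k$, for some $|\theta_k|<\pi/2$. Computing
$(v_j\cdot n_i)/(v_j\cdot n_j)$ in both coordinate systems gives
\[
\frac{\fr_{i,j}\sqrt{\fa_{j,j}}}{\fr_{j,j}\sqrt{\fa_{i,i}}}
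=-\cos\xi-\tan\theta_j\,\sin\xi .
\]
Adding the same identity with $i$ and $j$ exchanged, we find
\[
2\,\fs_{i,j}=-\sqrt{\fa_{i,i}\fa_{j,j}}\,\sin\xi\,(\tan\theta_i+\tan\theta_j).
\]
Hence $\alpha:=(\theta_i+\theta_j)/\xi$ has the sign of $-\fs_{i,j}$.

Away from the vertex, the function $\Phi:=\rho^\alpha\cos(\alpha\phi-\theta_j)$ is
harmonic and satisfies $v_k\cdot\nabla\Phi=0$ on side $k$. Also
$c\,\rho^\alpha\le\Phi\le\rho^\alpha$ for some $c>0$, because $\alpha\phi-\theta_j$ lies
between $-\theta_j$ and $\theta_i$. Let $\zeta_0$ be the first zero of $U(\cdot)$, and let
$\zeta$ be the first time at which some $X_k(\cdot)$ with $k\ne i,j$ vanishes. Then
$\Phi(U(\cdot))$ is a positive local martingale on $[0,\zeta_0\wedge\zeta)$. If
$x\in\rr^d_{++}$ and $u_x$ is the corresponding value of $U(0)$, it follows that
\begin{equation}\label{max}
\pp^x\Big(\sup_{t<\zeta_0\wedge\zeta}\Phi(U(t))\ge a\Big)\le\frac{\Phi(u_x)}{a},
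\qquad a>0 .
\end{equation}

Suppose that $\alpha<0$. Then $\Phi$ blows up at the vertex, and \eqref{max} gives
$\pp^x(\zeta_0<\zeta)=0$. By Lemma \ref{occ}(i), $X(\cdot)$ is a.s.\ in $\rr^d_{++}$ at
all rational times. The \textsc{Markov} property at those times yields
$\pp(X\in E_{i,j})=0$.

Suppose that $\alpha>0$. By (F1) there is a $K$ such that $\pp^x(\zeta>T)\ge3/4$ whenever
$x_k>K$ for all $k\ne i,j$. By Lemma \ref{occ}(iii) and \textsc{Markov}'s inequality there
is an $a>0$ such that $\pp^x(\sup_{t\le T}\Phi(U(t))\ge a)\ge3/4$ for all $x$. If both
events occur, then either $X\in E_{i,j}$ or the event in \eqref{max} occurs. For such $x$
we conclude that
\[
\pp^x(X\in E_{i,j})\ge\tfrac12-\Phi(u_x)/a ,
\]
and this bound is positive on a nonempty open set of starting points.
\end{proof}

In Example \ref{ex} the number $\fs_{1,2}$ equals $-1/2$ for $\fR$ and $1/2$ for $\fR^*$,
and $\nu$ is equivalent to \textsc{Lebesgue} measure by Proposition \ref{density}. This
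completes the verification of the counterexample.

\section{Proofs of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{dynamics}]
The claims about $p$ are contained in Proposition \ref{density}. They imply that
$\ev\,|\nabla\log p(X(s))|=\int|\nabla p|\,\dd x<\infty$. Therefore
\[
V(t):=\fA^{-1}W(t)+\int_0^t\nabla\log p(X(s))\,\dd s+\fK\,L(t)
\]
is a continuous, integrable process. We shall show that
\begin{equation}\label{key}
\ev\big[g(X(t))\,V(t)\big]=0\qquad\text{for all } t>0,\ g\in C_c(\rr^d).
\end{equation}
All space integrals below are taken over $\rr^d_{++}$.

\smallskip\noindent
\textit{Step 1.} Put $u(s,x):=P_{t-s}\,g(x)$. This function is bounded, and it is jointly
continuous by the \textsc{Feller} property and (F1). Thus
\[
N(s):=u(s,X(s))=\ev\big[g(X(t))\,\big|\,X(r),\ r\le s\big],\qquad 0\le s\le t,
\]
is a bounded continuous martingale. Away from the boundary $X(\cdot)$ is a Brownian motion
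with drift. So, by optional stopping, on each small cylinder in $(0,t)\times\rr^d_{++}$
the function $u$ agrees with the solution of the corresponding backward heat equation that
has the same boundary values. In particular $u$ is smooth on $(0,t)\times\rr^d_{++}$.

On the set of times at which $X(s)\in\rr^d_{++}$, \textsc{It\^o}'s formula now gives
\[
\dd\langle N,W\rangle=\fA\,\nabla u(s,X(s))\,\dd s,\qquad
\dd\langle N\rangle=(\nabla u'\,\fA\,\nabla u)(s,X(s))\,\dd s .
\]
As $\ev\langle N\rangle(t)<\infty$, the second identity shows that $p\,|\nabla u|^2$, and
hence $p\,|\nabla u|$, is integrable over $(0,t)\times\rr^d_{++}$. The remaining times
form a \textsc{Lebesgue} null set, which $\dd\langle N,W\rangle$ does not charge by the
\textsc{Kunita-Watanabe} inequality. Hence
\begin{equation}\label{t1}
\ev\big[g(X(t))\,\fA^{-1}W(t)\big]=\fA^{-1}\,\ev\langle N,W\rangle(t)
=\int_0^t\!\!\int p\,\nabla u\,\dd x\,\dd s .
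\end{equation}
Also, by the \textsc{Markov} property,
\begin{equation}\label{t2}
\ev\Big[g(X(t))\int_0^t\nabla\log p(X(s))\,\dd s\Big]
=\int_0^t\!\!\int u\,\nabla p\,\dd x\,\dd s .
\end{equation}

\smallskip\noindent
\textit{Step 2.} Both $up$ and $\nabla(up)$ are integrable over $(0,t)\times\rr^d_{++}$.
So, for almost every $s$ and on almost every half-line parallel to $e_j$, the function
$up$ is bounded and tends to zero at infinity. Integration by parts along these half-lines
gives
\begin{align*}
\int_0^t\!\!\int\Big(\frac{x_j}{\eps}\wedge1\Big)\,\partial_j(up)\,\dd x\,\dd s
&=-\frac1\eps\int_0^t\!\!\int\one_{\{x_j<\eps\}}\,u\,p\,\dd x\,\dd s\\
&=-\,\ev\Big[g(X(t))\;\frac1\eps\int_0^t\one_{\{X_j(s)<\eps\}}\,\dd s\Big].
\end{align*}
Letting $\eps\downarrow0$ and using Lemma \ref{occ}(ii), we get
\begin{equation}\label{t3}
\ev\big[g(X(t))\,\fK\,L(t)\big]=-\int_0^t\!\!\int\nabla(up)\,\dd x\,\dd s .
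\end{equation}
The sum of \eqref{t1}, \eqref{t2} and \eqref{t3} is \eqref{key}.

\smallskip\noindent
\textit{Step 3.} Define $\beta(t):=\fA\,\big(V(T-t)-V(T)\big)$. Since
$\fA\,\fK=\fR+\fR^*$, equation \eqref{semimart} is a rearrangement of \eqref{X}. By the
observation following Lemma \ref{occ}, the processes $\Lambda(\cdot)$ and $\beta(\cdot)$
are adapted to the completed filtration of $Y(\cdot)$. For the same reason, if $s<t$ then
$\beta(t)-\beta(s)$ is a function of the path of $X(\cdot)$ on $[T-t,T-s]$. The past and
the future of $X(\cdot)$ are conditionally independent given $X(T-s)$, so
\[
\ev\big[\beta(t)-\beta(s)\,\big|\,Y(r),\ r\le s\big]
=-\fA\;\ev\big[V(T-s)-V(T-t)\,\big|\,X(T-s)\big].
\]
The right-hand side vanishes, by stationarity and \eqref{key}. Thus $\beta(\cdot)$ is a
continuous martingale. It differs from $W(T-\cdot)-W(T)$ by a continuous process of finite
variation, so its quadratic covariation at time $t$ is $\fA\,t$. \textsc{L\'evy}'s
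characterization of Brownian motion finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
Take $G:=\rr_+^d\setminus\cN$ for part (i), and $G:=\rr_+^d$ for part (ii). In both cases
$p$ is positive and of class $C^2$ on $G$, and satisfies \eqref{pde} there (in the second
case, by continuity). Let $G_n\uparrow G$ be relatively open sets whose closures are
compact subsets of $G$, and let $\tau_n$ be the exit time of a path from $G_n$. By
\textsc{It\^o}'s formula, on $\{t<\tau_n\}$,
\[
\log\frac{p(\tilde X(t))}{p(\tilde X(0))}=\log Z(t)
+\int_0^t\frac{\tilde{\mathcal A}p}{p}(\tilde X(s))\,\dd s
+\sum_{j=1}^d\int_0^t\frac{\overline{\fr}^*_j\cdot\nabla p}{p}(\tilde X(s))\,
\dd\tilde L_j(s).
\]
In view of \eqref{pde}, this says that $M(t)=Z(t)$ on $\{t<\tau_n\}$.

Now consider $Y(\cdot)$ and the bounded process
$h(s):=\one_{\{s<\tau_n(Y)\}}\,\nabla\log p(Y(s))$. Define a probability measure $\pp_n$
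by
\[
\frac{\dd\pp_n}{\dd\pp}:=
\exp\Big(-\int_0^Th'\,\dd\beta-\frac12\int_0^Th'\,\fA\,h\,\dd s\Big).
\]
Under $\pp_n$ the process $B_n(t):=\beta(t)+\int_0^t\fA\,h\,\dd s$ is a Brownian motion
with covariance matrix $\fA$, and $Y(0)$ has distribution $\nu$. By \eqref{semimart}, the
triple $(Y,B_n,\Lambda)$ solves \eqref{Xtilde} up to time $T\wedge\tau_n$, and
$\Lambda_j(\cdot)$ grows only when $Y_j(\cdot)=0$. Continue the triple after that time by
an RBM with data $(-\fb,\fA,\fR^*)$ started at $Y(T\wedge\tau_n)$. Uniqueness in
distribution then shows that, up to $T\wedge\tau_n$, it has the law of
$(\tilde X,B,\tilde L)$ under $\widetilde\pp$.

On $\{\tau_n>T\}$ the density
$\dd\pp/\dd\pp_n=\exp\big(\int_0^Th'\,\dd B_n-\frac12\int_0^Th'\,\fA\,h\,\dd s\big)$ is the
functional $Z(T)=M(T)$ evaluated at this triple. Consequently
\[
\widehat\pp(\Gamma\cap\{\tau_n>T\})
=\ev^{\widetilde\pp}\big[M(T)\,\one_{\Gamma\cap\{\tau_n>T\}}\big]
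=\qq(\Gamma\cap\{\tau_n>T\}).
\]
Since paths have compact range, the events $\{\tau_n>T\}$ increase to the set of paths
that stay in $G$. Letting $n\to\infty$ proves (i), and gives $\widehat\pp=\qq$ in case
(ii).

In case (ii), moreover, $Z(\cdot)=M(\cdot)$ is a positive local martingale on $[0,T]$ with
$\ev^{\widetilde\pp}[Z(T)]=\qq(\Omega)=1$. It is therefore a martingale, and the
\textsc{Girsanov} theorem gives the decomposition in (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The implication (d)$\Rightarrow$(a) is part of Theorem \ref{change}(ii). By Lemma
\ref{occ}(i), $\tilde X(0)$ and $\tilde X(T)$ lie in $\rr^d_{++}$ almost surely. Thus
$0<M(T)<\infty$ almost surely, and (a)$\Rightarrow$(b).

The set $E_{i,j}$ is invariant under reversal of paths, so
$\widehat\pp(E_{i,j})=\pp(X\in E_{i,j})$. Apply Lemma \ref{edges} to $X(\cdot)$ and to
$\tilde X(\cdot)$, for which the numbers \eqref{skew} have opposite signs. We find
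\[
\widehat\pp(E_{i,j})>0=\widetilde\pp(E_{i,j})\quad\text{if }\ \fs_{i,j}<0,\qquad\quad
\widehat\pp(E_{i,j})=0<\widetilde\pp(E_{i,j})\quad\text{if }\ \fs_{i,j}>0 .
\]
This proves (b)$\Rightarrow$(c), as well as the last claim of the theorem.

Finally, assume (c). Then $\fR\,\fK^{-1}$ has symmetric part $\fA/2$, so $\fR$ is
invertible. The vector $X(1)-X(0)$ is integrable by (F1). It has mean zero, as one sees by
truncating the coordinates and using stationarity. Hence $\fR^{-1}\fb=-\ev L(1)$. By Lemma
\ref{occ}(ii) and the positivity of $p$ on the faces away from $\cN$,
\[
\kappa_j\,\ev L_j(1)=\lim_{\eps\downarrow0}\,\eps^{-1}\,\nu(\{x_j<\eps\})>0 .
\]
So $\fR^{-1}\fb<0$, and (F3) provides an invariant probability measure with an exponential
density. If it differed from $\nu$, the normalized positive and negative parts of the
difference would be mutually singular invariant probability measures. Proposition
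\ref{density} excludes this. Therefore $p$ is an exponential, and (d) holds.
\end{proof}

\end{document}
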